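\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{step}{Step}

\newcommand{\ds}{\textsc{Dominating Set}}
\newcommand{\Pairs}{\mathcal{P}}

\title{A Short Proof that Dominating Set is Fixed Parameter Tractable\\
in Claw-free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof that \ds{}, parameterized by the
solution size $k$, is fixed-parameter tractable in graphs with no induced
$K_{1,3}$. Cygan, Philip, Pilipczuk, Pilipczuk and Wojtaszczyk obtained
$2^{O(k^2)}n^{O(1)}$ time and polynomial space through a long case analysis.
Hermelin, Mnich, van Leeuwen and Woeginger obtained $9^kn^{O(1)}$ time through
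the Chudnovsky--Seymour structure theory. Our algorithm takes
$2^{O(k\log k)}n^{O(1)}$ time and polynomial space, and its analysis relies on
no outside result.

The main new step is a greedy construction of $O(k^3)$ pairs of nonadjacent
vertices such that, after a simple branching, every vertex of an independent
solution is a common neighbour of one of the pairs. We guess these pairs, their
adjacencies to the solution, and at most two further bits per solution vertex.
What remains is a constraint satisfaction problem on paths and cycles.
\end{abstract}

\section{Introduction}\label{sec:intro}

A set $D$ of vertices \emph{dominates} a graph $G$ if each vertex of $G$
belongs to $D$ or has a neighbour there. This paper concerns the following
problem.

\begin{tabbing}
$k$-\ds\\
\emph{Input:}\hspace{1.4cm}\= An $n$-vertex graph $G=(V,E)$ and an integer $k\ge 0$.\\
\emph{Parameter:}\> $k$\\
\emph{Question:}\> Can $G$ be dominated by $k$ or fewer vertices?
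\end{tabbing}

An algorithm is \emph{fixed-parameter tractable} (FPT) if its running time is
$f(k)n^{O(1)}$ for a computable function~$f$. No such algorithm is expected for
arbitrary inputs, because $k$-\ds{} is W[2]-complete~\cite{DF}. FPT algorithms
do exist for many sparse classes, among them planar graphs~\cite{ABFKN},
graphs of bounded degeneracy~\cite{AG}, nowhere dense classes~\cite{DK}, and
graphs without a fixed biclique as a subgraph~\cite{PRS}.

A graph is \emph{claw-free} if it has no induced copy of the \emph{claw}
$K_{1,3}$. Such graphs may be dense. They include all line graphs, where \ds{}
is already NP-complete~\cite{YG}. Two independent proofs show that $k$-\ds{}
is FPT in claw-free graphs. Cygan et al.~\cite{CPPPW} gave a direct algorithm
with $2^{O(k^2)}n^{O(1)}$ time and polynomial space. It has nineteen steps,
which classify and prune the vertices according to their position relative to a
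maximum independent set. Hermelin et al.~\cite{HMLW} reached $9^kn^{O(1)}$
time, and also a polynomial kernel, by first developing an algorithmic version
of the decomposition theorem of Chudnovsky and Seymour~\cite{CS}. Both papers
show that excluding $K_{1,4}$ instead is unlikely to allow an FPT algorithm.

\paragraph{Our Results.}
We reprove the main theorem of Cygan et al., with a better time bound.

\begin{theorem}\label{thm:main}
On claw-free graphs, $k$-\ds{} has a deterministic algorithm that runs in
$2^{O(k\log k)}n^{O(1)}$ time and $n^{O(1)}$ space.
\end{theorem}

The algorithm of~\cite{HMLW} remains faster; our contribution is the
simplicity of the proof. Its outline is due to Cygan et al. From their paper we
take the branching on an independent set $I$ of size at most $2k$, the language
of packs and legs, the idea of exchanging solution vertices for their legs, and
the goal of reaching a constraint satisfaction problem (CSP) of maximum degree
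two, with independence and domination constraints.

Two arguments replace their case analysis. First, their main difficulty comes
from the vertices with only one neighbour in $I$. Lemma~\ref{lem:anchors}
supplies every solution vertex of this kind with a second neighbour, taken from
a short list and nonadjacent to the first. After that all solution vertices are
treated alike, and $I$ plays no further role. Second, we reduce the degree of
the CSP by testing at most two adjacencies per solution vertex. This rests on
Lemma~\ref{lem:traces}, a simpler relative of the lemma in~\cite{CPPPW} that
splits three packs into two cliques.

We also replace the maximum independent set algorithms of Minty~\cite{Minty}
and Sbihi~\cite{Sbihi} by a local search. The sets it produces are the
\emph{canonical stable sets} of Nobili and Sassano~\cite{NS}.

\paragraph{Recent Developments.}
The progressive exploration method of Fabia\'nski et al.~\cite{FPST} gives
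simple FPT algorithms for $k$-\ds{} on many classes. Like our algorithm, it
classifies vertices by their adjacencies to a small set of test vertices.
Cheng, Mock and Rossmanith~\cite{CMR} have recently extended the method, and
they single out claw-free graphs as a tractable class that lies outside its
scope. We know of no earlier proof for claw-free graphs other than those
of~\cite{CPPPW,HMLW}.

\paragraph{Organization of the rest of the paper.}
After fixing notation, we give the entire proof of Theorem~\ref{thm:main} in
Section~\ref{s:alg}. Section~\ref{s:conclusions} raises two questions.

\paragraph{Notation.}
Graphs are finite, simple and undirected, and $G=(V,E)$ is always claw-free.
We write $N[v]$ for the closed neighbourhood of $v$. Two vertices \emph{touch}
if they are equal or adjacent, and otherwise they are \emph{apart}. A vertex
touches a set if it touches some member of the set. We use claw-freeness in
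the following form:
\begin{equation}\tag{C}\label{C}
\text{no vertex touches three vertices that are pairwise apart.}
\end{equation}
Indeed, such a vertex would differ from all three, and so would be the centre
of an induced claw. Equivalently,
\begin{equation}\tag{C$'$}\label{Cp}
\text{if $p$ and $q$ are apart and $v$ touches both, then }
N[v]\subseteq N[p]\cup N[q].
\end{equation}
To \emph{guess} an object means to try all possibilities one after another.

\section{Finding a small dominating set in claw-free graphs}\label{s:alg}

The algorithm has six steps. In Section~\ref{ss:indset} we compute an
independent set $I$ and deal with the solutions that meet it. In
Section~\ref{ss:anchors} we show that otherwise every vertex of an independent
solution touches both members of a pair from a short list. These pairs give a
CSP with binary constraints in Section~\ref{ss:csp}, and in
Section~\ref{ss:degred} we reduce its degree to two and solve it.
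Section~\ref{ss:summary} puts the steps together.

\subsection{Independent sets and packs}\label{ss:indset}

Part (ii) of the first lemma is a theorem of Allan and Laskar~\cite{AL}.

\begin{lemma}\label{lem:indep}
Let $D$ be a dominating set of $G$ with $|D|\le k$.
\begin{enumerate}
\item[(i)] For each $a\in D$, the graph $G-N[a]$ has a dominating set of size
at most $k-1$.
\item[(ii)] $G$ has an independent dominating set of size at most $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sets $K_d=N[d]\setminus N[a]$, for $d\in D\setminus\{a\}$, cover the
vertices of $G-N[a]$. Each nonempty $K_d$ has a member that touches all of
$K_d$. If $d$ is apart from $a$, this is $d$ itself. If $d$ touches $a$, then
$K_d$ is a clique by~\eqref{C}, and any member will do. These members dominate
$G-N[a]$, which proves (i).

Part (ii) is trivial if $D$ is empty. Otherwise pick $a\in D$. By (i) and
induction on $k$, the graph $G-N[a]$ has an independent dominating set of size
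at most $k-1$. Add $a$ to it.
\end{proof}

\begin{definition}
Let $I$ be a maximal independent set. The \emph{legs} of a vertex are the
members of $I$ that it touches. For $a\in I$, the \emph{pack} $V_a$ is the set
of vertices whose only leg is $a$. In particular, $a\in V_a$.
\end{definition}

By maximality and~\eqref{C}, every vertex has one or two legs. Hence every
dominating set has at least $|I|/2$ vertices. If some pack $V_a$ contains
vertices $x,y$ that are apart, then $(I\setminus\{a\})\cup\{x,y\}$ is a larger
independent set. We extend it to a maximal one and repeat. After at most $n$
rounds, all packs are cliques.

\begin{step}\label{st:I}
If $V=\emptyset$, return YES. Otherwise compute a maximal independent set $I$
whose packs are all cliques. If $|I|>2k$, return NO.
\end{step}

If the algorithm continues, then $k\ge1$.

\begin{step}\label{st:rec}
For each $a\in I$, run the algorithm on $(G-N[a],k-1)$. If one of these calls
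returns YES, return YES.
\end{step}

\subsection{Solution structure}\label{ss:anchors}

We now build the list of pairs. For any two packs, it records the first $k$
choices of the usual greedy rule for covering one pack by neighbourhoods of
vertices from the other.

\begin{step}\label{st:greedy}
For each ordered pair $(a,c)$ of distinct vertices of $I$, do the following.
Set $U_1=V_a$. For $t=1,\dots,k$, choose $w_t\in V_c$ that maximizes
$|N[w_t]\cap U_t|$, and set $U_{t+1}=U_t\setminus N[w_t]$; repetitions are
allowed. Add the pairs $(a,c),(a,w_1),\dots,(a,w_k)$ to a list $\Pairs$.
\end{step}

The two members of each pair are apart, and
$|\Pairs|\le(2k)^2(k+1)\le 8k^3$.

\begin{lemma}\label{lem:anchors}
Suppose that no dominating set of size at most $k$ meets $I$, and let $D$ be an
independent dominating set with $|D|\le k$. Then every $d\in D$ touches both
members of some pair in $\Pairs$.
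\end{lemma}

\begin{proof}
If $d$ has two legs, they form such a pair. So let $d\in V_a$.

We first choose the second pack. By~\eqref{C}, at most one vertex
$e\in D\setminus\{d\}$ touches $a$. If $e$ exists, then it lies outside the
clique $V_a$, so it has a second leg $b$, and $N[e]\subseteq N[a]\cup N[b]$
by~\eqref{Cp}. Obtain $D'$ from $D$ by replacing $d$ with $a$ and, if $e$
exists, $e$ with $b$. Since $D'$ meets $I$ and $|D'|\le k$, some vertex $z$
does not touch $D'$. Then $d$ is the only vertex of $D$ that touches $z$. The
legs of $z$ differ from $a$, so they are apart from $d$, and by~\eqref{C} there
is only one of them. Call it $c$, so that $z\in V_c$. As $c\notin D'$, we have
$c\ne a$, and $c\ne b$ if $e$ exists. Consequently,
\begin{equation}\label{eq:legs}
\text{every $f\in D\setminus\{d\}$ has a leg outside $\{a,c\}$.}
\end{equation}
Indeed, $f\notin V_a$ and $f\notin V_c$, because these cliques contain $d$ and
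$z$, which are apart from $f$. And if $f$ had both legs $a$ and $c$, we would
get $f=e$ and $c=b$.

Let $w_t$ and $U_t$ be those computed for $(a,c)$. We claim that $d$ touches
one of $w_1,\dots,w_k$, which proves the lemma. Suppose not, and fix $t\le k$.
Then $d\in U_t$, and $d$ touches $z$ but not $w_t$. The greedy rule could have
chosen $z$, so there is also a vertex $u_t\in U_t$ that touches $w_t$ but
not~$z$. Let $f_t\in D\setminus\{d\}$ be a vertex touching $w_t$. Now $w_t$
touches $u_t$, $f_t$ and $z$, the last because $V_c$ is a clique. Since $z$ is
apart from $u_t$ and $f_t$, it follows from~\eqref{C} that $f_t$ touches $u_t$.

As $|D\setminus\{d\}|<k$, there are $s<t$ with $f_s=f_t$. This vertex touches
$w_s$ and $u_t$, which are apart by the definition of $U_t$. By~\eqref{Cp},
each of its legs touches $w_s\in V_c$ or $u_t\in V_a$, and hence equals $c$ or
$a$. This contradicts~\eqref{eq:legs}.
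\end{proof}

\subsection{Auxiliary CSP}\label{ss:csp}

We look for an independent dominating set $\{d_1,\dots,d_m\}$. For each $d_i$
we guess a pair as in Lemma~\ref{lem:anchors}. For each vertex $t$ of these
pairs we also guess the set $L(t)=\{i : d_i\text{ touches }t\}$, which has at
most two elements by~\eqref{C}.

\begin{step}\label{st:guess}
Guess $m\in\{1,\dots,k\}$ and pairs $(p_1,q_1),\dots,(p_m,q_m)\in\Pairs$. Call
$p_i$ and $q_i$ the \emph{anchors of $i$}. For each anchor $t$, guess a set
$L(t)\subseteq\{1,\dots,m\}$ of size at most two that contains every index of
which $t$ is an anchor. For $i=1,\dots,m$, put
\[
X_i=\{x\in V:\ \text{for every anchor $t$, the vertex $x$ touches $t$
if and only if $i\in L(t)$}\}.
\]
\end{step}

The rest of this subsection and the next apply to every guess, right or wrong.
An anchor $t$ is \emph{private} if $|L(t)|=1$ and \emph{shared} if $|L(t)|=2$.
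A private anchor of $i$ touches no $X_j$ with $j\ne i$. Every vertex of $X_i$
touches both $p_i$ and $q_i$, so~\eqref{Cp} gives
\begin{equation}\label{eq:anchor}
\text{a vertex that touches $X_i$ touches an anchor of $i$.}
\end{equation}
Call distinct indices $i,j$ \emph{linked} if some vertex of $X_j$ touches
$X_i$. This relation is symmetric, and by~\eqref{eq:anchor},
\begin{equation}\label{eq:linked}
\text{if $i$ and $j$ are linked, then $L(t)=\{i,j\}$ for some anchor $t$ of $i$.}
\end{equation}
Let $Y$ be the set of vertices that touch no shared anchor. For $y\in Y$, let
$J(y)=\{i: y\text{ touches }X_i\}$.

\begin{definition}
The \emph{auxiliary CSP} asks for vertices $x_1\in X_1,\dots,x_m\in X_m$ that
satisfy the following constraints.
\begin{enumerate}
\item \emph{Independence:} for all linked $i,j$, the vertices $x_i$ and $x_j$
are apart.
\item \emph{Domination:} each $y\in Y$ touches $x_i$ for some $i\in J(y)$.
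\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:sound}
Every solution of the auxiliary CSP dominates $G$.
\end{lemma}

\begin{proof}
The vertices $x_1,\dots,x_m$ dominate $Y$. They are pairwise apart, since for
indices that are not linked this is automatic. A shared anchor $t$ with
$L(t)=\{i,j\}$ touches $x_i$ and $x_j$, so $N[t]\subseteq N[x_i]\cup N[x_j]$
by~\eqref{Cp}. Hence $V\setminus Y$ is dominated too.
\end{proof}

Every constraint involves at most two variables:

\begin{lemma}\label{lem:binary}
For every $y\in Y$ we have $|J(y)|\le2$.
\end{lemma}

\begin{proof}
Suppose, after renumbering, that $y$ touches $v_1\in X_1$, $v_2\in X_2$ and
$v_3\in X_3$. By~\eqref{eq:anchor}, $y$ touches an anchor of $1$, say $p_1$.
This anchor is private because $y\in Y$, so it is apart from $v_2$ and $v_3$.
Thus $v_2$ touches $v_3$, by~\eqref{C}. By symmetry, $v_1$ touches both $v_2$
and $v_3$. Now~\eqref{eq:anchor} forces $v_2$ and $v_3$ to touch $q_1$, and so
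$L(q_1)\supseteq\{1,2,3\}$, a contradiction.
\end{proof}

\subsection{CSP degree reduction}\label{ss:degred}

By~\eqref{eq:linked}, each index is linked to at most two others. It remains
to control the domination constraints between indices that are not linked.

\begin{definition}
A vertex $y\in Y$ is a \emph{bridge from $i$ to $j$} if $J(y)=\{i,j\}$, where
$i$ and $j$ are distinct and not linked. It is then also a bridge from $j$ to
$i$.
\end{definition}

\begin{lemma}\label{lem:traces}
Let $y$ be a bridge from $i$ to $j$, and let $z$ be a bridge from $i$ to
$\ell\ne j$. If $y$ and $z$ touch the same anchor of $i$, then $X_i\cap N[z]$
equals $X_i\cap N[y]$ or $X_i\setminus N[y]$.
\end{lemma}

\begin{proof}
Say that both touch $p_i$, which is therefore private. Pick $v\in X_j$ touching
$y$.

Suppose first that $y$ touches $z$. The vertex $v$ is apart from $z$, as
$j\notin J(z)$. It is also apart from every $x\in X_i$, as $i$ and $j$ are not
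linked. By~\eqref{C} applied to $y$, every $x\in X_i$ that touches $y$ must
touch $z$. The converse holds by symmetry, so $X_i\cap N[z]=X_i\cap N[y]$.

Suppose now that $y$ and $z$ are apart. If $y$ touched $q_i$, then $q_i$ would
be private too, and $y$ would touch the pairwise apart vertices $p_i,q_i,v$.
So $q_i$ is apart from $y$, and by symmetry from $z$. Let $x\in X_i$. Since $x$
touches $q_i$, it touches at most one of $y,z$. Since $p_i$ touches $x$, $y$
and $z$, it touches at least one of them. Hence
$X_i\cap N[z]=X_i\setminus N[y]$.
\end{proof}

So one adjacency test at an anchor takes care of all bridges there, except
those that lead to one particular index.

\begin{step}\label{st:test}
For each index $i$ and each of its two anchors $t$, do the following.
\begin{enumerate}
\item If $t$ is shared, with $L(t)=\{i,j\}$, declare $j$ a \emph{partner} of
$i$.
\item If $t$ is private and some bridge from $i$ touches $t$, fix one such
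bridge $y$, say from $i$ to $j$. Declare $j$ a partner of $i$, and guess
whether $x_i$ touches $y$.
\end{enumerate}
Restrict $x_i$ to the set $X_i'$ of those vertices of $X_i$ that agree with the
guesses made for $i$.
\end{step}

Each index has at most two partners. The constraints are unchanged, and links,
bridges and the sets $J(y)$ still refer to the original sets $X_i$.

\begin{lemma}\label{lem:degree}
Over the domains $X_1',\dots,X_m'$, every constraint either depends on at most
one variable, or involves exactly two indices, each a partner of the other.
\end{lemma}

\begin{proof}
Linked indices are partners of each other by~\eqref{eq:linked}. By
Lemma~\ref{lem:binary}, it therefore suffices to consider the domination
constraint of a bridge $z$ from $i$ to $\ell$, where $\ell$ is not a partner
of $i$. By~\eqref{eq:anchor}, $z$ touches an anchor of $i$, which must be
private. Step~\ref{st:test} fixed a bridge $y$ at this anchor, from $i$ to some
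$j\ne\ell$. The set $X_i'$ is contained in $N[y]$ or disjoint from it. By
Lemma~\ref{lem:traces}, it is then also contained in $N[z]$ or disjoint from
it. In the first case the constraint always holds, and in the second it says
only that $z$ touches $x_\ell$.
\end{proof}

The restricted CSP can now be solved in polynomial time, as in~\cite{CPPPW}.
First dispose of the constraints that depend on at most one variable, by
deleting the values that violate them, or by rejecting if such a constraint can
never hold. Then merge all constraints on the same pair of variables. By
Lemma~\ref{lem:degree}, the constrained pairs form disjoint paths and cycles,
which we treat separately. On a path, scan from one end and delete every value
that is compatible with no surviving value of the preceding variable. The path
has a solution exactly when a value of its last variable survives. On a cycle,
try each value of one variable, which leaves a path.

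\begin{step}\label{st:solve}
Solve the auxiliary CSP over the domains $X_1',\dots,X_m'$. Return YES if it
has a solution for some guesses in Steps~\ref{st:guess} and~\ref{st:test}, and
NO otherwise.
\end{step}

\subsection{Summary}\label{ss:summary}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We prove correctness by induction on $k$. The answers given in Step~\ref{st:I}
are correct, and they cover the case $k=0$. A YES in Step~\ref{st:rec} is
correct because we can add $a$ to a dominating set of $G-N[a]$. A YES in
Step~\ref{st:solve} is correct by Lemma~\ref{lem:sound}.

Conversely, suppose that $G$ has a dominating set of size at most $k$ and that
Step~\ref{st:rec} is reached. If some such set meets $I$, then that step
returns YES by Lemma~\ref{lem:indep}(i). Otherwise, take an independent
dominating set $\{d_1,\dots,d_m\}$ with $m\le k$, which exists by
Lemma~\ref{lem:indep}(ii). By Lemma~\ref{lem:anchors}, there is a guess in
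Step~\ref{st:guess} in which each $d_i$ touches $p_i$ and $q_i$, and
$L(t)=\{i: d_i\text{ touches }t\}$ for every anchor $t$. For this guess
$d_i\in X_i$, and the assignment $x_i=d_i$ satisfies all constraints. Some
guess in Step~\ref{st:test} gives $d_i\in X_i'$ for all $i$, and then
Step~\ref{st:solve} returns YES.

For the running time we may assume that $1\le k\le n$. In one call there are at
most $k(8k^3)^k$ choices of $m$ and the pairs. There are at most $k^{2k}$
choices of the sets $L(t)$, since one element of each is known. There are at
most $4^k$ choices in Step~\ref{st:test}. All other work takes polynomial time
per choice. The recursion has depth at most $k$ and branches at most $2k$ ways,
so the total time is $k^{O(k)}n^{O(1)}=2^{O(k\log k)}n^{O(1)}$. Guesses and
recursive calls are processed one at a time, so the space is polynomial.
\end{proof}

\section{Conclusions}\label{s:conclusions}

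The tractability of $k$-\ds{} in claw-free graphs comes down to two facts.
After branching on a small independent set, every solution vertex has two
nonadjacent neighbours in a short, greedily computed list. Once these are
known, each of the two ties the solution vertex to at most one other, at the
price of a few guesses. Neither fact needs a decomposition of the graph.

The factor $\log k$ in the exponent comes from Steps~\ref{st:rec}
and~\ref{st:guess}. Can an equally elementary argument achieve the
$2^{O(k)}n^{O(1)}$ time of~\cite{HMLW}? And can the list $\Pairs$ be used to
give a short proof of the polynomial kernel from that paper?

\end{document}
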